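# A short proof of resolutivity for quasicontinuous Dirichlet functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansevi proved that quasicontinuous functions of finite $p$-energy are resolutive on bounded or $p$-parabolic open sets in metric spaces, and that their Perron solutions equal their $p$-harmonic extensions. We give a short proof of the full theorem that needs no convergence theorem for obstacle problems. The idea is to use the infimum of a minimizing sequence as an obstacle.

## 1. Introduction

Throughout, $1<p<\infty$ and $X$ is a complete metric space with a complete Borel measure $\mu$ that is positive and finite on balls, is doubling, and supports a $p$-Poincaré inequality. In particular, closed balls are compact. The set $\Omega\subset X$ is nonempty and open, with $C_p(X\setminus\Omega)>0$.

The closure $\overline\Omega$ and boundary $\partial\Omega$ are taken in the one-point compactification $X\cup\{\infty\}$, so $\infty\in\partial\Omega$ if $\Omega$ is unbounded. We write $Y=\overline\Omega\setminus\{\infty\}$. The other definitions are recalled in Section 2.

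**Theorem A** (Hansevi [13, Theorem 7.5]). *Let $\Omega$ be bounded or $p$-parabolic. Suppose that $f:\overline\Omega\to[-\infty,\infty]$ is $\overline C_p(\,\cdot\,;\Omega)$-quasicontinuous on $Y$ and that $f|_\Omega\in D^p(\Omega)$. This holds in particular if $f\in D^p(X)$, with $f(\infty)$ arbitrary. Then $f$ is resolutive and $Pf=Hf$.*

### Previous results and proofs

For bounded $\Omega$ and Newtonian data, the theorem is due to Björn, Björn and Shanmugalingam [5]; see also [1, Chapter 10]. They introduced the capacity $\overline C_p$ in [7]. There are versions for prime ends [11], arbitrary compactifications of bounded domains [8], degenerate equations [4] and nonlocal equations [2]. Under additional assumptions on $X$, unbounded sets can also be reduced to bounded ones by sphericalization [3].

To my knowledge, the simplest existing proof of Theorem A in full is that of [13]. It follows the standard scheme, which goes back to [5]:

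1. Raise $Hf$ by functions of small energy that blow up where the boundary values might be missed.
2. Solve the corresponding obstacle problems, obtaining upper functions for $f$.
3. Prove that these solutions converge to $Hf$.

The third step is the expensive one. In [13] it is Theorem 3.2. Its proof uses the comparison principle for obstacle problems, Maz'ya's inequality, lower semicontinuity of the energy along an exhaustion, and an approximating sequence for each competitor. It also needs a separate compactness result, Lemma 2.7, based on the lemmas of Mazur and Fuglede. This handles data bounded from below. General data require a second limiting process and a further convergence result, Proposition 5.3.

### What is new

We keep the first two steps and replace the third by Lemma 1 below: *the lower limit of a minimizing sequence lies below the minimizer.* Its proof takes a few lines and uses only existence and uniqueness for the obstacle problem. Lemma 2.7, Theorem 3.2 and Proposition 5.3 of [13] all become unnecessary. We never need to show that the obstacle solutions are monotone, that they converge, or that a limit has finite energy or the right boundary values.

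We also treat the discontinuities of $Hf$, the point at infinity and unbounded data with a single sequence of obstacles. Let $f:\overline\Omega\to[-\infty,\infty]$ satisfy $f|_\Omega\in D^p(\Omega)$. Call a nonnegative $w\in D^p(\Omega)$ a *control function* for $f$ if

$$
\Omega\ni y_i\to x\in\partial\Omega\ \text{ and }\ \sup_i w(y_i)<\infty
\quad\Longrightarrow\quad Hf(y_i)\to f(x). \tag{1}
$$

This is a finite-energy variant of Cornea's notion from linear potential theory [10]. The argument gives the following criterion, in which neither parabolicity nor quasicontinuity is assumed.

**Theorem B.** *If $f$ has a control function, then $f$ is resolutive and $Pf=Hf$.*

Theorem A follows by writing down a control function, using the capacitary series of [5] and the cut-off functions of [13].

No result of [13] is used. Beyond elementary calculus, we quote only the background results (F1)–(F3) below, all of which the proof in [13] also uses. The existence statement in (F1) rests on the direct method of the calculus of variations. It concerns one fixed obstacle and says nothing about varying data or Perron solutions.

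## 2. Definitions and quoted results

### Function spaces

Functions are defined everywhere and take values in $[-\infty,\infty]$. We write $t_\pm=\max\{\pm t,0\}$, and $\|\cdot\|$ denotes the norm of $L^p(\Omega)$.

For open $G\subset X$, the space $D^p(G)$ consists of the measurable functions $u$ with an upper gradient in $L^p(G)$, or equivalently with a $p$-weak upper gradient in $L^p(G)$. The minimal $p$-weak upper gradient is $g_u$. The Newtonian space is $N^{1,p}(G)=D^p(G)\cap L^p(G)$, with $\|u\|_{N^{1,p}(G)}^p=\int_G(|u|^p+g_u^p)\,d\mu$. A function belongs to $D^p_0(G)$ if its extension by zero belongs to $D^p(X)$.

The capacity $C_p(E)$ is the infimum of $\|u\|^p_{N^{1,p}(X)}$ over all $u$ with $u\ge1$ on $E$. "Quasieverywhere" (q.e.) means outside a set of capacity zero. Such sets have measure zero, and their class is closed under countable unions.

We use the elementary calculus of [1, Chapters 1 and 2] freely. Dirichlet functions are finite q.e. and may be altered on sets of capacity zero. They form a vector lattice on which $u\mapsto\|g_u\|$ is a seminorm, and the usual truncation and product rules hold. We also need the following rule for series:

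$$
0\le s_k\in D^p(\Omega),\quad \sum_k\|g_{s_k}\|<\infty,\quad s:=\sum_k s_k<\infty\ \text{a.e.}
\quad\Longrightarrow\quad s\in D^p(\Omega). \tag{2}
$$

Indeed, choose upper gradients $g_k$ of $s_k$ with $g=\sum_k g_k\in L^p(\Omega)$. Then $p$-almost every curve $\gamma$ has $\int_\gamma g\,ds<\infty$ and contains a point where $s$ is finite. Summing the upper gradient inequalities shows first that $s$ is finite on all of $\gamma$, and then that $g$ is an upper gradient of $s$ along $\gamma$.

### Quasicontinuity and parabolicity

A *test function* for $E\subset Y$ is a function $u\in N^{1,p}(\Omega)$ with $u\ge1$ on $E\cap\Omega$ and $\liminf_{\Omega\ni y\to x}u(y)\ge1$ for all $x\in E\cap\partial\Omega$. The infimum of $\|u\|^p_{N^{1,p}(\Omega)}$ over all test functions is $\overline C_p(E;\Omega)$. By truncation, test functions may be taken nonnegative.

A function is *$\overline C_p(\,\cdot\,;\Omega)$-quasicontinuous on $Y$* if there are relatively open sets $U\subset Y$, with $\overline C_p(U;\Omega)$ arbitrarily small, such that its restriction to $Y\setminus U$ is real-valued and continuous.

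An unbounded $\Omega$ is *$p$-parabolic* if, for every compact $K\subset\Omega$, there are functions $u\in N^{1,p}(\Omega)$ with $u\ge1$ on $K$ and $\|g_u\|$ arbitrarily small.

### Obstacle problems and Perron solutions

For $f\in D^p(\Omega)$ and an arbitrary $\psi:\Omega\to[-\infty,\infty]$, put

$$
\mathcal K_{\psi,f}=\{v\in D^p(\Omega): v-f\in D^p_0(\Omega),\ v\ge\psi\text{ q.e.}\}.
$$

A *solution* of the $\mathcal K_{\psi,f}$-obstacle problem is a minimizer of $\|g_v\|$ in this class. The *$p$-harmonic extension* $Hf=H_\Omega f$ is the continuous, real-valued solution for $\psi\equiv-\infty$. It satisfies $H(-f)=-Hf$ and $H(f+c)=Hf+c$ for $c\in\mathbb R$.

A function $u:\Omega\to(-\infty,\infty]$ is *superharmonic* if it is lower semicontinuous, is not identically $\infty$ in any component, and has the following property. Whenever $V\Subset\Omega$ is nonempty and open, $\vartheta$ is Lipschitz on $\overline V$ and $\vartheta\le u$ on $\partial V$, we have $H_V\vartheta\le u$ in $V$.

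For $f:\partial\Omega\to[-\infty,\infty]$, let $\mathcal U_f$ be the class of superharmonic functions $u$ that are bounded from below and satisfy $\liminf_{\Omega\ni y\to x}u(y)\ge f(x)$ for all $x\in\partial\Omega$. The *Perron solutions* are

$$
\overline Pf=\inf_{u\in\mathcal U_f}u,\qquad \underline Pf=-\overline P(-f).
$$

If they coincide and are real-valued, then $f$ is *resolutive* and their common value is $Pf$.

### Quoted results

**(F1) Solvability.** If $\mathcal K_{\psi,f}\ne\varnothing$, the obstacle problem has a solution, unique up to sets of capacity zero [12, Theorem 3.4]. It has a *regularized* representative, meaning that

$$
u(x)=\lim_{r\to0}\operatorname*{ess\,inf}_{B(x,r)}u\qquad\text{for all }x\in\Omega
$$

[12, Theorem 4.1]. This representative is superharmonic ([12, Proposition 3.9] and [14, Proposition 7.4]). It is continuous if $\psi\equiv-\infty$ [12, Theorem 4.4].

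**(F2) Quasicontinuity.** Every function in $D^p(X)$ is real-valued and continuous when restricted to the complements of suitable open sets of arbitrarily small $C_p$-capacity ([6, Theorem 1.1] and [1, Proposition 4.14]).

Such a function is therefore $\overline C_p(\,\cdot\,;\Omega)$-quasicontinuous on $Y$. Indeed, if $u\in N^{1,p}(X)$ and $u\ge1$ on an open set $G$, then $u|_\Omega$ is a test function for $G\cap Y$. This gives the "in particular" clause of Theorem A.

**(F3) Perron's theorem.** In each component of $\Omega$, the function $\overline Pf$ is $p$-harmonic or identically $\pm\infty$. In particular, $\overline Pf:\Omega\to[-\infty,\infty]$ is continuous. See [5, Theorem 4.1] or [1, Theorem 10.10]. The proof there is local, and the statement for unbounded $\Omega$ is recorded in [9, Section 4].

## 3. The proof

### 3.1. The infimum of a minimizing sequence as an obstacle

**Lemma 1.** *Let $f\in D^p(\Omega)$. If $v_n\in\mathcal K_{-\infty,f}$ and $\limsup_n\|g_{v_n}\|\le\|g_{Hf}\|$, then $\liminf_n v_n\le Hf$ q.e. in $\Omega$.*

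*Proof.* Fix $m$ and put $\psi=\inf_{n\ge m}v_n$. Then $v_n\in\mathcal K_{\psi,f}$ for all $n\ge m$. By (F1), the $\mathcal K_{\psi,f}$-obstacle problem has a solution $z$, and

$$
\|g_z\|\le\inf_{n\ge m}\|g_{v_n}\|\le\|g_{Hf}\|.
$$

Thus $z$ also solves the $\mathcal K_{-\infty,f}$-obstacle problem. By uniqueness, $Hf=z\ge\psi$ q.e. Let $m\to\infty$. ∎

### 3.2. The Perron solutions are ordered

The next fact and its proof are standard; compare [13, Theorem 6.2]. We include the proof for completeness.

**Lemma 2.** *$\underline Pf\le\overline Pf$ for every $f:\partial\Omega\to[-\infty,\infty]$.*

*Proof.* Let $u\in\mathcal U_f$, $v\in\mathcal U_{-f}$ and $\varepsilon>0$. It suffices to show that $u+v\ge-\varepsilon$.

Since $u$ and $v$ are bounded from below, $\liminf(u+v)\ge0$ at every point of $\partial\Omega$, including those where $f$ is infinite. Hence $\{u+v\le-\varepsilon\}$ is a compact subset of $\Omega$. Choose a nonempty open $V\Subset\Omega$ containing it.

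On $\partial V$ we have $-v<u+\varepsilon$. By semicontinuity, each point of $\partial V$ has a neighbourhood on which a constant lies between these two functions. A finite Lipschitz partition of unity gives a Lipschitz function $\vartheta$ with $-v\le\vartheta\le u+\varepsilon$ on $\partial V$. Superharmonicity yields $-v\le H_V\vartheta\le u+\varepsilon$ in $V$. Outside $V$, the required inequality holds by the choice of $V$. ∎

### 3.3. Proof of Theorem B

Let $h=Hf$ and let $w$ be a control function. For $n=1,2,\dots$, put

$$
w_n=(h+n)_-+\frac wn,\qquad \psi_n=h+w_n=\max\{h,-n\}+\frac wn .
$$

These functions belong to $D^p(\Omega)$. We have $w_n\to0$ wherever $w<\infty$, hence q.e. By dominated convergence,

$$
\|g_{w_n}\|\le\|g_h\chi_{\{h<-n\}}\|+\frac{\|g_w\|}{n}\longrightarrow0. \tag{3}
$$

Let $u_n$ be the regularized solution of the $\mathcal K_{\psi_n,\psi_n}$-obstacle problem. It exists by (F1), since $\psi_n\in\mathcal K_{\psi_n,\psi_n}$.

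*Step 1: $u_n\in\mathcal U_f$.* Clearly $\psi_n\ge-n$. We claim that

$$
\liminf_{\Omega\ni y\to x}\psi_n(y)\ge f(x)\qquad\text{for all }x\in\partial\Omega. \tag{4}
$$

Otherwise there are a real number $c<f(x)$ and points $y_i\to x$ in $\Omega$ with $\psi_n(y_i)\le c$. Then $w(y_i)\le n(c+n)$ and $h(y_i)\le c$ for all $i$, contradicting (1).

Since $u_n\ge\psi_n$ a.e. and $u_n$ is regularized, $\inf_G u_n\ge\inf_G\psi_n$ for every open $G\subset\Omega$. Hence $u_n\ge-n$, and (4) holds with $u_n$ in place of $\psi_n$. As $u_n$ is superharmonic, $u_n\in\mathcal U_f$.

*Step 2: $v_n:=u_n-w_n$ is a minimizing sequence.* Here $v_n$ is defined arbitrarily on $\{w=\infty\}$, a set of capacity zero. The function $v_n-h$ agrees q.e. with $u_n-\psi_n\in D^p_0(\Omega)$, so $v_n\in\mathcal K_{-\infty,f}$. By the minimizing property of $u_n$,

$$
\|g_{v_n}\|\le\|g_{u_n}\|+\|g_{w_n}\|\le\|g_{\psi_n}\|+\|g_{w_n}\|\le\|g_h\|+2\|g_{w_n}\|.
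$$

By (3), the right-hand side tends to $\|g_h\|$.

*Step 3: conclusion.* Step 1 and Lemma 1 give

$$
\overline Pf\le\liminf_n u_n=\liminf_n v_n\le h\qquad\text{q.e. in }\Omega.
$$

Thus $\overline Pf\le h$ on a dense set, and hence everywhere by (F3). Since $w$ is also a control function for $-f$, we likewise have $\overline P(-f)\le-h$. With Lemma 2 this gives

$$
h\le\underline Pf\le\overline Pf\le h.\qquad ∎
$$

### 3.4. Proof of Theorem A

By Theorem B it suffices to construct a control function. Put $h=Hf$ in $\Omega$ and $h=f$ on $Y\setminus\Omega$. Let $\varphi\in D^p(X)$ be the extension by zero of $Hf-f\in D^p_0(\Omega)$. Choose nonempty compact sets $K_1\subset K_2\subset\cdots$ with union $\Omega$. For each $k$ we define two functions.

*The function $a_k$.* By hypothesis and (F2), both $f$ and $\varphi$ are $\overline C_p(\,\cdot\,;\Omega)$-quasicontinuous on $Y$. For each of them, remove from $Y$ a relatively open exceptional set of capacity less than $2^{-kp}$. What remains is a closed set $Y_k\subset X$ on which $h=f+\varphi$ is real-valued and continuous. Adding nonnegative test functions for the two removed sets gives $a_k\ge0$ with

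$$
a_k\ge1\ \text{ on }\Omega\setminus Y_k,\qquad \|a_k\|_{N^{1,p}(\Omega)}<2^{1-k}.
$$

*The function $b_k$.* There are a closed ball $B_k$ and a nonnegative $b_k\in D^p(\Omega)$ with

$$
b_k=0\ \text{ on }K_k,\qquad b_k=1\ \text{ on }\Omega\setminus B_k,\qquad \|g_{b_k}\|<2^{1-k}.
$$

If $\Omega$ is bounded, take $B_k\supset\Omega$ and $b_k=0$. Otherwise, parabolicity and truncation give $u\in N^{1,p}(\Omega)$ with $0\le u\le1$, $u=1$ on $K_k$ and $\|g_u\|<2^{-k}$. Put

$$
b_k=1-u\cdot\bigl(1-\operatorname{dist}(\cdot,K_k)/R\bigr)_+ .
$$

The product rule gives $\|g_{b_k}\|\le\|g_u\|+\|u\|/R$, so any sufficiently large $R$ works.

*The control function.* Put

$$
w=\sum_{k=1}^\infty(a_k+b_k).
$$

We have $\sum_k a_k\in L^p(\Omega)$, and at each point only finitely many $b_k$ are nonzero. Thus $w<\infty$ a.e., and $w\in D^p(\Omega)$ by (2).

Suppose that $\Omega\ni y_i\to x\in\partial\Omega$ and that $w(y_i)<N$ for all $i$, where $N$ is an integer. Since $a_k+b_k\ge1$ on $\Omega\setminus(Y_k\cap B_k)$, every $y_i$ lies in

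$$
F=\bigcup_{k=1}^N(Y_k\cap B_k).
$$

This is a finite union of compact subsets of $X$, on each of which $h$ is continuous. So $F$ is compact and $h|_F$ is continuous. It follows that $x\in F$, in particular $x\ne\infty$, and that $h(y_i)\to h(x)=f(x)$. This is (1). ∎

## 4. Invariance under perturbations

The same construction gives the invariance theorem [13, Theorem 7.6], without using that $\overline C_p$ is an outer capacity.

**Corollary.** *Let $\Omega$ and $f$ be as in Theorem A, and let $E\subset\partial\Omega\setminus\{\infty\}$ satisfy $\overline C_p(E;\Omega)=0$. If $\tilde f:\overline\Omega\to[-\infty,\infty]$ equals $f$ outside $E\cup\{\infty\}$, then $\tilde f$ is resolutive and $P\tilde f=Pf$.*

*Proof.* Choose nonnegative test functions $c_k$ for $E$ with $\|c_k\|_{N^{1,p}(\Omega)}<2^{-k}$. With $w$ as in Section 3.4, the function $\tilde w=w+\sum_k c_k$ belongs to $D^p(\Omega)$ by (2). It tends to $\infty$ at each point of $E$, and also at $\infty$ if $\Omega$ is unbounded, so (1) is vacuous for $\tilde w$ at those points. At all other boundary points, (1) holds for $\tilde f$ and $\tilde w$ because $\tilde w\ge w$ and $H\tilde f=Hf$. Theorem B gives $P\tilde f=Hf=Pf$. ∎
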